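\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Sharp average growth of the spectral function]
{Sharp average growth of the spectral function in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe, Polterovich and Safarov bounded the mean square of the rescaled spectral function over a closed manifold. We prove a maximal version of their estimate and find the exact almost everywhere growth of the mean square over $[0,T]$. On any closed manifold of dimension $n\ge2$, and for nondecreasing $w$, this mean square is $O(w(\ln T))$ for all smooth metrics if and only if $\int^\infty dt/(t\,w(t))<\infty$. In particular, every closed surface carries a metric for which their conjecture on the Besicovitch seminorm fails and no almost periodic expansion exists.
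\end{abstract}

\maketitle

\section{Introduction}
\subsection{Notation}
The following conventions are used.
\begin{enumerate}
\item[$\bullet$] $C$ and $c$ are positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.
\item[$\bullet$] $d_{x,y}$ is the distance, $|E|$ is the volume of a set, and $\|\cdot\|$ is the norm of $L^2(M)$.
\item[$\bullet$] $s_+=\max\{s,0\}$, $\langle s\rangle=(1+|s|^2)^{1/2}$ and $\hat f(t)=\int e^{-it\la}f(\la)\,d\la$.
\item[$\bullet$] $e(\theta)=(\cos\theta,\sin\theta)$.
\end{enumerate}

\subsection{Spectral function}
Let $M$ be a closed connected manifold of dimension $n\ge2$ with a smooth metric. Let $\Delta\ge0$ be the Laplacian, $P=\sqrt\Delta$, and $\{\phi_j\}$ a real orthonormal basis with $P\phi_j=\la_j\phi_j$. The spectral function and its Euclidean counterpart are
$$
N_{x,y}(\la)=\sum_{0<\la_j<\la}\phi_j(x)\phi_j(y),\qquad
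\mathcal N(\la,d)=\Big(\frac{\la}{2\pi d}\Big)^{n/2}J_{n/2}(\la d).
$$
The local Weyl law \cite{Ho} states that $N_{x,x}(\la)=c_n\la^n+O(\la^{n-1})$ uniformly in $x$. Put
$$
\tilde N_{x,y}(\la)=\la^{\frac{1-n}2}N_{x,y}(\la),\qquad
\mathcal R_{x,y}(\la)=\tilde N_{x,y}(\la)-\la^{\frac{1-n}2}\mathcal N(\la,d_{x,y}).
$$
The main theorem of Lapointe, Polterovich and Safarov \cite[Theorem 2.1.2]{LPS} is the estimate
\begin{equation}\label{lps}
\sup_{x,\la}\int_M|\mathcal R_{x,y}(\la)|^2\,dy<\infty .
\end{equation}

\subsection{Discussion}
It follows from \eqref{lps} that, for every $x$ and almost every $y$,
\begin{equation}\label{old}
\frac1T\int_0^T|\tilde N_{x,y}(\la)|^2\,d\la=o\big((\ln T)^{1+\eps}\big),\qquad\forall\eps>0.
\end{equation}
This sharpened a result of Randol \cite{Ran} on hyperbolic surfaces. Conjecture 3.1.3 of \cite{LPS} asserts that the left side of \eqref{old} is bounded for every $x$ and almost every $y$. It is verified there for round spheres and flat $2$-tori. Some averaging is necessary, since $\tilde N_{x,y}$ is unbounded in negative curvature \cite{JP}. Without averaging, Dimakis \cite{Di} recently obtained the almost everywhere bounds $\tilde N_{x,y}(\la)=O(\la^{1/2+\eps})$ for $n\ge3$ and $O(\la^{1/3+\eps})$ for $n=2$, with logarithmic refinements.

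We determine the optimal right side in \eqref{old}. Here is an informal account. At frequency $2^k$ the wave issued from $x$ obeys geometric optics up to times of order $k$. Time $t$ enters the mean square with weight $t^{-2}$, so the later times contribute $O(1/k)$ on average over $y$. The series $\sum1/k$ diverges, and this can be exploited. We send part of the wave along an unstable nonperiodic geodesic, from which frequency $e^{ck}$ escapes by diffraction at a time of order $k$. The direction of escape records $k$. This allows us to steer each frequency range into its own thin tube, and a set of positive measure is covered by infinitely many tubes.

Several tools are borrowed. The splitting of $N_{x,y}$ in Section \ref{upper} is that of \cite{LPS}. For Gaussian beams and their almost orthogonality see \cite{Ral,LRT}. Logarithmic times, spreading near unstable orbits and waves on stable manifolds are studied in \cite{CR,Sch}. The idea of storing a word in the coordinates of a ray comes from \cite{Mo,RTY}; see \cite{AJMS} for a recent planar model.

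\subsection{Plan of the paper}
Section \ref{main} contains the statements and Section \ref{upper} the proofs of the upper bounds. The extremal metrics are constructed in Section \ref{metric}. Their spectral functions are estimated in Section \ref{lower}.

\section{Main results}\label{main}
\subsection{Average over the manifold}
Let
$$
\mathcal M_k(x,y)=2^{-k}\int_{2^k}^{2^{k+1}}|\mathcal R_{x,y}(\la)|^2\,d\la,\qquad k\ge1 .
$$
By \eqref{lps}, these functions of $y$ are bounded in $L^1(M)$. Up to a small error, they have a common integrable majorant.

\begin{theorem}\label{dom}
There are a constant $C_M$ and functions $\mathcal G_x\ge0$ such that, for all $x\in M$ and $k\ge1$,
$$
\int_M\mathcal G_x\,dy\le C_M,\qquad
\int_M\big(\mathcal M_k(x,y)-\mathcal G_x(y)\big)_+\,dy\le\frac{C_M}k .
$$
\end{theorem}

\subsection{Spectral average}
From now on $w:[0,\infty)\to[1,\infty)$ is nondecreasing.

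\begin{theorem}\label{max}
Suppose that
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{t\,w(t)}<\infty .
\end{equation}
Then, for every smooth metric on $M$ and every $x\in M$,
$$
\int_M\ \sup_{T\ge1}\ \frac1{T\,w(\ln T)}\int_0^T|\mathcal R_{x,y}(\la)|^2\,d\la\;dy\le C_{M,w}.
$$
Moreover, $T^{-1}\int_0^T|\tilde N_{x,y}|^2\,d\la=o(w(\ln T))$ for almost every $y$.
\end{theorem}

By itself, \eqref{lps} gives this under the stronger assumption $\int^\infty dt/w(t)<\infty$.

\subsection{Lower bounds}
Our principal result is that \eqref{test} is necessary, whatever the dimension and the topology.

\begin{theorem}\label{sharp}
Let $M$ be any closed connected manifold of dimension $n\ge2$, and suppose that \eqref{test} fails. Then there are a $C^\infty$ metric on $M$ and a point $x$ such that
$$
\limsup_{T\to\infty}\ \frac1{T\sqrt{w(\ln T)}}\int_0^T|\tilde N_{x,y}(\la)|\,d\la=\infty
$$
for all $y$ in a set of positive measure.
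\end{theorem}

Thus the right side of \eqref{old} can always be replaced by
$$
o\big(\ln\ln T\,(\ln\ln\ln T)^{1+\eps}\big),
$$
while, by the Cauchy--Schwarz inequality, $O(\ln\ln T\cdot\ln\ln\ln T)$ is false for some metric on each $M$.

\subsection{Almost periodic properties}
A $B^p$-almost periodic function $f$ has finite seminorm $\|f\|_{\mathcal B^p}=\limsup_{T\to\infty}(T^{-1}\int_0^T|f|^p)^{1/p}$. Taking $w=1$ gives the following.

\begin{corollary}
Every closed connected manifold of dimension $n\ge2$ has a smooth metric, a point $x$ and a set of $y$ of positive measure on which $\|\tilde N_{x,y}\|_{\mathcal B^p}=\infty$ for all $p\ge1$. Hence, in each dimension $n\ge2$, Conjecture 3.1.3 of \cite{LPS} is false, and Problem 3.3.1 of \cite{LPS}, which asks for an almost periodic expansion in some $B^p$, has a negative answer.
\end{corollary}

The conjecture holds on the circle \cite{LPS}, so the range of dimensions is optimal.

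\subsection{Possible generalizations}
Our metrics are not analytic and the point $x$ is special. We do not know whether the conjecture holds for analytic metrics, or for almost every pair $(x,y)$.

\section{Proofs of the upper bounds}\label{upper}
All estimates in this section are uniform in $x$.

\subsection{Reduction to the wave kernel}\label{red}
Fix a small $\delta>0$ and a real even Schwartz function $\rho$ with $\hat\rho=1$ on $[-\delta,\delta]$ and $\supp\hat\rho\subset(-2\delta,2\delta)$. Write $d=d_{x,y}$, $N_0=\rho*N_{x,y}$ and $N_1=N_{x,y}-N_0$. For $\la\ge1$ the Hadamard parametrix (see \cite[\S4.3]{LPS}) gives
$$
N_0(\la)=(1+O(d^2))\,\big(\rho*\mathcal N(\cdot,d)\big)(\la)+O\big((\la/d)^{\frac{n-1}2}\big),
$$
where $\mathcal N$ is extended by zero to $\la<0$. Since $d|\mathcal N|+|\partial_\la\mathcal N|\le C(\la/d)^{(n-1)/2}$, it follows that $|N_0-\mathcal N|\le C(\la/d)^{(n-1)/2}$.

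Next, $N_1=\rho_1*dN_{x,y}$, where $\rho_1$ is rapidly decreasing and $\hat\rho_1(t)=(1-\hat\rho(t))/(it)$. Let $\La=2^k$, take a real $\beta\in C_0^\infty(0,\infty)$ equal to $1$ on $[1/2,3]$, and put
$$
u_k(t,\cdot)=\La^{-n/2}\cos(tP)\,\beta(P/\La)\,\delta_x .
$$
The Weyl law gives $\|u_k(t)\|\le C$. For $\la\in[\La,2\La]$, replacing $dN_{x,y}(\mu)$ by the even extension of $\beta(\mu/\La)\,dN_{x,y}(\mu)$ changes $N_1(\la)$ by $O(\La^{-\infty})$. The new measure has Fourier transform $2\La^{n/2}u_k$. By Plancherel's theorem,
\begin{equation}\label{planch}
\mathcal M_k(x,y)\le C\,d_{x,y}^{\,1-n}+C\int_\delta^\infty|u_k(t,y)|^2\,\frac{dt}{t^2}.
\end{equation}

\begin{lemma}\label{short}
There is a function $\mathcal G\ge0$ with $\int_M\mathcal G\le C$ such that, for every sequence $L_k\to\infty$ with $L_k=o(k)$,
$$
\int_M\Big(\int_\delta^{L_k}|u_k(t,y)|^2\,\frac{dt}{t^2}-\mathcal G(y)\Big)_+dy=O(\La^{-c}).
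$$
\end{lemma}

In the proof, $k$ is large and all times are at most $4L_k$ in modulus. We write $X\lessapprox X'$ if $|X|\le C_\eps\La^\eps X'$ for every $\eps>0$, and call $O(\La^{-\infty})$ terms negligible. By Gronwall's inequality, each derivative of the geodesic flow is $\lessapprox1$.

\subsection{Gaussian beams}
For a unit vector $\omega\in T_xM$, let $(\tau,z)$ be Fermi coordinates along $\gamma_\omega(\tau)=\exp_x\tau\omega$. Let $Y$ solve the matrix Jacobi equation $Y''+KY=0$ with $Y(0)=I$, $Y'(0)=iI$. The Wronskian identity $Y^*Y'-Y'^*Y=2iI$ gives $|v|^2\le|Yv||Y'v|$, so $Y^{-1}\lessapprox1$. The matrix $\Gamma=Y'Y^{-1}$ is symmetric, $\im\Gamma=(YY^*)^{-1}\gtrapprox1$, and $\Gamma'+\Gamma^2+K=0$. Set
$$
\varphi=\tau-t+\tfrac12\Gamma(\tau)z\cdot z,\qquad b_0=(\det Y(\tau))^{-1/2}\chi_0(\tau-t,z),
$$
where $\chi_0$ is a radial cutoff equal to $1$ near $0$, with small fixed support. In Fermi coordinates the metric is Euclidean up to $O(|z|^2)$, and $g^{\tau\tau}=1+Kz\cdot z+O(|z|^3)$. Hence $|\nabla\varphi|^2-1$, with the bilinear square, vanishes to third order at $z=0$. Also $2\nabla\varphi\cdot\nabla b_0-b_0\Delta\varphi$ vanishes at $z=0$ where $\chi_0=1$.

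A \emph{packet} is a function $p_\omega=\Psi(\La\varphi)(\La^{1/2}z)^\alpha b(t,y,\omega)$. Here $\Psi$ is entire with $\hat\Psi\in C_0^\infty(0,\infty)$, the amplitude $b$ is supported in the chart around $\gamma_\omega(t)$, and $b$ and its $y$-derivatives are $\lessapprox1$.

\begin{lemma}\label{schur}
For fixed $t$, $\ \|\La^{n/2}\int p_\omega\,h(\omega)\,d\omega\|\lessapprox\|h\|_{L^2(S^{n-1})}$.
\end{lemma}

\begin{proof}
The function $\Psi$ decreases rapidly in the closed upper half-plane. So $p_\omega$ is negligible outside the box $|z|\le\La^{-1/2+\eps}$, $|\tau-t|\le\La^{-1+3\eps}$, and $\|p_\omega\|^2\lessapprox\La^{-(n+1)/2}$.

If $|\omega-\omega'|\ge\La^{-1/2+4\eps}$, then $\dot\gamma_\omega(t)$ and $\dot\gamma_{\omega'}(t)$ are at least $\La^{-1/2+3\eps}$ apart in $TM$. On the intersection of the two boxes we then have $|\mu\nabla\varphi_\omega-\mu'\nabla\bar\varphi_{\omega'}|\ge c\La^{-1/2+3\eps}$ for $\mu,\mu'\in\supp\hat\Psi$. Integration by parts in $y$ shows that $\langle p_\omega,p_{\omega'}\rangle$ is negligible. For given $\omega$, the remaining $\omega'$ have measure at most $\La^{-(n-1)/2+C\eps}$. Schur's test completes the proof.
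\end{proof}

Now take $\Psi(\zeta)=\frac12(2\pi)^{-n}\int e^{i\zeta\mu}\beta(\mu)\mu^{n-1}d\mu$ and
$$
v(t,y)=\La^{n/2}\int\Psi(\La\varphi)\,b_0\,d\omega .
$$
We claim that
\begin{equation}\label{param}
\|u_k(t)-2\re v(t)\|\lessapprox\La^{-1/2}.
\end{equation}
At $t=0$, in normal coordinates, $\varphi=\omega\cdot y+O(|y|^2)$ and $b_0=1+O(|y|)$, also after differentiation in $\omega$. Integration by parts in $\xi=\mu\omega$ shows that $v(0)$ is negligible for $|y|\ge\La^{-1+\eps}$. Therefore
$$
2v(0,y)=(2\pi)^{-n}\La^{n/2}\int e^{i\La y\cdot\xi}\beta(|\xi|)\,d\xi
$$
with an $L^2$ error $\lessapprox\La^{-1}$. The same formula holds for $u_k(0)$, because $\beta(P/\La)$ is a semiclassical pseudodifferential operator with principal symbol $\beta(|\xi|)$ \cite[Theorem 14.9]{Zw}.

Let $V=-\La^{n/2-1}\int\Psi_1(\La\varphi)b_0\,d\omega$, where $\Psi_1$ is the decaying primitive of $\Psi$. Terms containing derivatives of $\chi_0$ are negligible. Modulo these, $\partial_tV=v$, and $(\partial_t^2+\Delta)(\Psi_1(\La\varphi)b_0)$ is $\La^{1/2}$ times a finite sum of packets. Lemma \ref{schur} gives $\|(\partial_t^2+\Delta)V\|\lessapprox\La^{-1/2}$. The energy inequality for $P^{-1}\sin(tP)u_k(0)-V(t)+V(-t)$ now yields $\|u_k(t)-v(t)-v(-t)\|\lessapprox\La^{-1/2}$. Finally, $(t,\omega)\mapsto(-t,-\omega)$ takes $(\varphi,b_0)$ to $(-\bar\varphi,\bar b_0)$. So $v(-t)=\overline{v(t)}$, and \eqref{param} follows.

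\subsection{Conjugate points}
Let $A=\im Y$, so that $A(0)=0$, $A'(0)=I$, and the Jacobian of $\exp_x$ at $t\omega$ is $t^{1-n}\det A(t)$. Fix a small $\kappa>0$. Constants multiplying $\kappa$ in exponents will depend only on $n$.

\begin{lemma}\label{conj}
For each $\omega$, the set of $t\in[0,2L_k]$ with $|\det A(t)|\le2\La^{-\kappa}$ has measure $O(\La^{-c})$.
\end{lemma}

\begin{proof}
Put $\eta=(2\La^{-\kappa})^{1/(n-1)}$. Suppose that the set contains $t_1,\dots,t_n$ with $\eta^{1/2}\le|t_i-t_j|\le\eta^{1/4}$ for $i\ne j$. Choose Jacobi fields $X_i=Av_i$ with $|v_i|=1$ and $|X_i(t_i)|\le\eta$. Then $|X_i'(t_i)|\gtrapprox1$. Evaluate the identity $X_i'\cdot X_j=X_i\cdot X_j'$ at $t_i$, and expand $X_j$ on the left about $t_j$. This gives
$$
X_i'(t_i)\cdot X_j'(t_j)\lessapprox\frac\eta{|t_i-t_j|}+|t_i-t_j|\le2\eta^{1/4},\qquad i\ne j.
$$
We obtain $n$ linearly independent vectors in $\R^{n-1}$, which is impossible. So the set meets each interval of length $\eta^{1/4}$ in measure at most $2n\eta^{1/2}$.
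\end{proof}

\subsection{Proof of Lemma \ref{short}}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $t>0$ put
$$
h_\infty(t)=t^{-1}\chi(2t/\delta),\quad h_0(t)=h_\infty(t)\chi(2L_k/t),\quad h(t\omega)=h_0(t)\chi(\La^\kappa|\det A|).
$$
Let $v^\flat=\La^{n/2}\int\Psi(\La\varphi)\,b_0\,h(t\omega)\,d\omega$. By \eqref{param} and Lemmas \ref{schur} and \ref{conj},
\begin{equation}\label{flat}
\|h_0u_k-2\re v^\flat\|_{L^2((0,\infty)\times M)}=O(\La^{-c}).
\end{equation}

On $\Omega=\{t\omega:\delta/4\le t\le3L_k,\ |\det A|\ge\La^{-\kappa}/2\}$ the inverse of $d\exp_x$ is $\lessapprox\La^\kappa$. Hence $\exp_x$ is injective on the ball of radius $\La^{-2\kappa}$ about any point of $\Omega$, and each $y$ has at most $\La^{C\kappa}$ preimages $\xi\in\Omega$. The integrand of $v^\flat(t,y)$ is negligible unless $t\omega\in\supp h$ and $\gamma_\omega(t)$ is within $\La^{-1/2+\kappa}$ of $y$. In that case the inverse function theorem places $t\omega$ within $\La^{-1/2+3\kappa}$ of one of these $\xi$.

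Near $\xi$, write $t=|\xi|+s/\La$, and let $\La^{-1/2}\nu$ be normal coordinates for $\omega$ centred at $\xi/|\xi|$. The function $\varphi+t$ does not depend on $t$, and $\partial_\omega\varphi=0$ at $\xi$ by the Gauss lemma. Therefore
$$
\La\varphi=q_\xi(\nu)-s+O(\La^{-1/2+C\kappa}),
$$
where $q_\xi$ is a quadratic form with $\im q_\xi(\nu)=\frac12\im\Gamma A\nu\cdot A\nu\gtrapprox\La^{-2\kappa}|\nu|^2$. Define
$$
U_\xi(s)=(\det Y(|\xi|))^{-1/2}\int_{\R^{n-1}}\Psi(q_\xi(\nu)-s)\,d\nu,\qquad m(\xi)=\int_\R|2\re U_\xi|^2ds .
$$
These are defined at every regular point $\xi\neq0$ of $\exp_x$, and they do not depend on $k$. On $\Omega$ we have $|U_\xi(s)|\le\La^{C\kappa}\langle s\rangle^{-2}$. Freezing the amplitude at $\xi$ gives
$$
v^\flat(t,y)=\La^{1/2}\sum_{\exp_x\xi=y}h(\xi)\,U_\xi(\La(t-|\xi|))+\text{error}.
$$
For each $y$ the error is $O(\La^{C\kappa})$ on a set of times of measure $O(\La^{-1/2+C\kappa})$, and negligible elsewhere. Its $L^2(dt)$ norm is thus $O(\La^{-1/4+C\kappa})$.

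When we square twice the real part of the sum and integrate in $t$, a pair $\xi\ne\xi'$ contributes at most $\La^{C\kappa}\langle\La(|\xi|-|\xi'|)\rangle^{-2}$. Let $E$ be the set of $y$ having such a pair in $\Omega$ with $||\xi|-|\xi'||\le\La^{-1/2}$. For this pair the initial directions differ by $\gtrapprox\La^{-2\kappa}$, and hence so do the arrival velocities at $y$. These velocities are the gradients of $|\xi|$ and $|\xi'|$ as functions of $y$, and the Hessians are $\lessapprox\La^{3\kappa}$. So some directional derivative of $|\xi|-|\xi'|$ exceeds $\La^{-3\kappa}$ throughout the ball of radius $\La^{-9\kappa}$ about $y$. Covering $\Omega\times\Omega$ by $\La^{C\kappa}$ sets of diameter $\La^{-10\kappa}$, we find that $|E|\le\La^{-1/2+C\kappa}$.

For small $\kappa$ the cross terms are therefore $O(\La^{-c})$ in $L^1(M)$. By \eqref{flat},
$$
\int_0^\infty h_0^2\,|u_k(t,y)|^2dt=\sum_{\exp_x\xi=y}h(\xi)^2m(\xi)+O_{L^1(M)}(\La^{-c}).
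$$
The sum is at most $\mathcal G(y):=\sum h_\infty(|\xi|)^2m(\xi)$, taken over all regular preimages of $y$. The left side is bounded in $L^1(M)$, and $h(\xi)\to h_\infty(|\xi|)$ at regular points as $k\to\infty$. Fatou's lemma gives $\int_M\mathcal G\le C$. \qed

\subsection{Proof of Theorem \ref{dom}}
Let
$$
r_k=\sup_x\int_M\Big(\int_\delta^\infty|u_k|^2\,\frac{dt}{t^2}-\mathcal G\Big)_+dy\le C .
$$
Times $t>L_k$ contribute at most $C/L_k$. By Lemma \ref{short}, $L_kr_k$ is therefore bounded for every admissible sequence $L_k$. If $kr_k\to\infty$ along a subsequence, take $L_k=(k/r_k)^{1/2}$ on it and $L_k=k^{1/2}$ elsewhere to get a contradiction. So $r_k=O(1/k)$. By \eqref{planch} we may take $\mathcal G_x=C(d_{x,y}^{\,1-n}+\mathcal G)$. \qed

\subsection{Proof of Theorem \ref{max}}
The function $\mathcal R_{x,y}(\la)$ is uniformly bounded for $\la\le2$. Hence
$$
\frac1T\int_0^T|\mathcal R_{x,y}|^2d\la\le C+2\mathcal G_x+2\max_{2^k\le T}(\mathcal M_k-\mathcal G_x)_+ .
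$$
By Theorem \ref{dom} and \eqref{test}, the series $\sum_k(\mathcal M_k-\mathcal G_x)_+/w(k\ln2)$ has bounded integral over $M$. This proves the maximal inequality. The terms of the series tend to zero almost everywhere, $w\to\infty$, and $\tilde N_{x,y}-\mathcal R_{x,y}$ is bounded in $\la$ for $y\ne x$. The second assertion follows. \qed

\section{Construction of the metric}\label{metric}
\subsection{Chambers and horns}
Fix a large absolute constant $a$. For $i=0,1,2,3$ put
$$
\alpha_i=i/10,\qquad s_i=-i/5,\qquad g_i(\theta)=\alpha_i+\arcsin(a^{-1}\sin\theta).
$$
The maps $g_i$ send $\Theta=[-1/2,1/2]$ into itself, and $1/(2a)\le g_i'\le1/a$. For any finite composition $G$ of them,
\begin{equation}\label{dist}
|G^{(l)}(\theta)|\le C_l\,G'(\theta'),\qquad\theta,\theta'\in\Theta,\quad l\ge1.
\end{equation}
This is the usual distortion estimate: differentiate the chain rule for $\ln G'$, use induction on $l$, and sum geometric series.

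A \emph{chamber} is a copy of the flat convex polygon
$$
\{y\in\R^2:\ y_1\le0,\ |y_2|\le100,\ y\cdot e(\alpha_i)\ge-100\ \text{ for }i=0,\dots,3\}.
$$
Its side $y_1=0$ is the \emph{screen}, with coordinate $s=y_2$. \emph{Window} $i$ is the interval $|s-s_i|<4/a$ of the screen. \emph{Door} $i$ is the boundary segment $-100e(\alpha_i)+\vs e'(\alpha_i)$, $|\vs|<4$.

A \emph{horn} is $[0,a^{-2}]\times(-4,4)$ with the metric $dr^2+f(r)^2d\vs^2$. Here $f$ is smooth and nondecreasing, equals $1/a$ near the narrow end $r=0$, and equals $1$ near the wide end. A horn glued to window $i$ by $s=s_i+\vs/a$, and to door $i$ of the same chamber by the coordinate $\vs$, is called \emph{loop} $i$.

Consider a geodesic, or ray, that enters loop $i$ at $s$ with direction $e(\theta)$, $\theta\in\Theta$. Its Clairaut constant is $\sigma=a^{-1}\sin\theta$, and
\begin{equation}\label{clair}
\frac{d\vs}{dr}=\frac{\sigma}{f\sqrt{f^2-\sigma^2}} .
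\end{equation}
It leaves door $i$ with direction $e(g_i\theta)$ and returns to the screen at
$$
s'=a\,\frac{\cos(g_i\theta-\alpha_i)}{\cos g_i\theta}\,(s-s_i)+\nu_i(\theta),
$$
where $\|\nu_i\|_{C^1}\le C/a$ with an absolute $C$, and $\nu_0(0)=0$. The slope of this affine map lies in $[0.9a,1.1a]$, and equals $a$ for $i=0$. Its inverse $F_{i,\theta}$ satisfies
\begin{equation}\label{F}
F_{i,\theta}([-2,2])\subset s_i+[-3/a,3/a]\subset[-1,1],
\end{equation}
and the corresponding rays keep to $|\vs|\le3$ in the horn. In reversed time, a ray leaving the screen at $s'\in[-2,2]$ with direction $-e(g_i\theta)$ runs backwards through loop $i$. It emerges at $F_{i,\theta}(s')$ with direction $-e(\theta)$.

A beam of parallel rays is again parallel after crossing a horn. Inside the horn its width is proportional to $(f^2-\sigma^2)^{1/2}$. So a forward passage multiplies the width by $1/g_i'(\theta)$.

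\subsection{The surface}
Take chambers $\mathsf A,\mathsf C$ with loops $0,1,2$ and chambers $\mathsf B,\mathsf D$ with loops $0,1$. Let $X_1,X_2$ be flat rectangles $[0,1]\times(-4,4)$. Let $\theta_*$ be the fixed point of $g_1$. Let $Z=[0,3]\times\R/\mathbb Z$ carry the metric $dr^2+f_Z(r)^2d\vs^2$, where $f_Z$ is smooth and nonincreasing, equals $1$ near $0$, and equals $\sin\theta_*$ for $r\ge1$. Make the following isometric gluings, compatibly with the orientations:
\begin{enumerate}
\item[(i)] an end of $X_1$ to door $3$ of $\mathsf A$;
\item[(ii)] window $3$ of $\mathsf A$ to window $3$ of $\mathsf B$, by a half-turn;
\item[(iii)] door $2$ of $\mathsf B$ to an end of $X_2$, the other end of $X_2$ to the wide end of a horn, and its narrow end to window $3$ of $\mathsf C$;
\item[(iv)] door $3$ of $\mathsf C$ to the wide end of a horn, and its narrow end to the middle of door $3$ of $\mathsf D$;
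\item[(v)] window $3$ of $\mathsf D$ to an arc of the circle $r=0$ of $Z$, by $\vs=s$.
\end{enumerate}
The interior $\Sigma$ of the result is a smooth oriented Riemannian surface. Around a chamber one meets windows $0,1,2,3$ and then doors $3,2,1,0$, so the loops are nested. The remaining gluings form a chain. Hence $\Sigma$ is diffeomorphic to a plane domain.

\subsection{Separation of the beams}
Let $b_1b_2\dots$ be the concatenation of the blocks
$$
2\,0^i\,1\,0^{3i},\qquad i=1,2,\dots,
$$
where exponents denote repetition. Put
$$
G_j=g_{b_j}\circ\dots\circ g_{b_1},\quad\theta_j=G_j(\alpha_3),\quad D_j=G_j'(\alpha_3),\quad F_j=F_{b_j,\theta_{j-1}},
$$
with $G_0=\mathrm{id}$. Let $\mathcal K$ be the set of positions $k\ge k_0$ that lie in the runs $0^{3i}$, where $k_0$ is large. It has density $3/4$. For $k\in\mathcal K$, let $i\asymp\sqrt k$ be the number of its block, and $p$ the position of the symbol $2$ in that block.

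Let $W=s_3+[-1/a,1/a]$. \emph{Beam} $k$ consists of the rays that leave $\mathsf A$ through $W$ with direction $e(\theta_k)$. In $\mathsf B$ they have direction $-e(\theta_k)$, so they run backwards through the loops $b_k,\dots,b_{p+1}$. They then leave the screen from the interval
$$
I_k=F_{p+1}\circ\dots\circ F_k(W)
$$
with direction $-e(\theta_p)$, and cross door $2$ and $X_2$.

\begin{lemma}\label{sep}
With $\delta_k=(2a)^{-5i}$, the $\delta_k$-neighbourhoods of the beams $k\in\mathcal K$ are pairwise disjoint in $X_2$.
\end{lemma}

\begin{proof}
Let $k<k'$ lie in one block. The two beams are parallel. The intervals $I_k$ and $I_{k'}$ are the images of $W$ and of a subset of $[-3/a,3/a]$ under $F_{p+1}\circ\dots\circ F_k$. So they are at least $\frac12(2a)^{-4i-1}$ apart.

To compare different blocks, note that $3i-3$ zeros precede position $p$. Thus $|\theta_p-\alpha_2|\le a^{-2i}$, and
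$$
F_{p+1}\circ\dots\circ F_{p+i}(s)=a^{-i}s-\sum_{l=0}^{i-1}a^{-l-1}\nu_0(g_0^l\theta_p)=s_\infty+a^{-i}s+O(a^{-2i}),
$$
where $s_\infty=-\sum_{l\ge0}a^{-l-1}\nu_0(g_0^l\alpha_2)$. Since $b_{p+i+1}=1$, \eqref{F} gives $I_k\subset s_\infty-a^{-i}[0.1,0.3]$. So $I_k$ is at least $ca^{-i}$ away from the intervals of all later blocks, while the directions differ by only $O(a^{-2i})$.
\end{proof}

\subsection{Steering the beams}
Suppose that we are given numbers $\eps_k\in[k^{-2},k^{-1}]$ for $k$ in a subset $\mathcal K'\subset\mathcal K$. Only these indices are considered below.

\begin{lemma}\label{steer}
The metric can be smoothly modified on a compact subset of the interior of $X_2$ so that the following hold.
\begin{enumerate}
\item[(a)] Beam $k$ reaches $Z$ after $O(k^{2/3})$ passages through horns. It arrives as a parallel beam of width $\asymp\eps_k$ and direction $e(\theta^\sharp)$, with $\theta_*-\theta^\sharp\asymp k^{-2}$.
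\item[(b)] Its part $E_k$ in $\{1\le r\le2\}\subset Z$ satisfies
$$
|E_k|\asymp\eps_k,\qquad\sum_{l<k}|E_k\cap E_l|\le C\eps_k\sum_{l<k}\eps_l .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Deflection.} Let $\mathsf g$ be the flat metric of $X_2$, and $O_\eta$ the rotation by $-\eta$ about its centre. Put $\Xi_\eta=\mathrm{id}+\chi\cdot(O_\eta-\mathrm{id})$, where $\chi$ is a fixed function equal to $0$ near the entrance and $1$ near the exit. For small $\eta$ the metric $\Xi_\eta^*\mathsf g$ is flat and equals $\mathsf g$ near both ends. It turns a parallel beam by the angle $\eta$ and preserves its width.

Let $\chi_k$ be supported in the $\delta_k$-neighbourhood of beam $k$ and equal to $1$ in its $\delta_k/2$-neighbourhood, with $\|\chi_k\|_{C^l}\le C_l\delta_k^{-l}$. Set $q=\lceil k^{2/3}\rceil$. For any $|\eta_k|\le a^{-q}$ the series
$$
\mathsf g+\sum_k\chi_k\,(\Xi_{\eta_k}^*\mathsf g-\mathsf g)
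$$
converges in every $C^l$, because $\delta_k\ge e^{-C\sqrt k}$. For large $k_0$ it is a metric. Beam $k$ moves by $O(|\eta_k|)=o(\delta_k)$, so it stays where $\chi_k=1$. By Lemma \ref{sep} it is turned by exactly $\eta_k$, whatever the other angles are.

\emph{Chamber $\mathsf C$.} For a parameter $|\vartheta|\le1/50$ take
$$
\eta_k=g_{b_p}\circ\dots\circ g_{b_{p-q+1}}(g_3\vartheta)-\theta_p .
$$
Then $|\eta_k|\le a^{-q}$. The beam runs backwards through horn (iii), the loops $b_{p-1},\dots,b_{p-q+1}$ of $\mathsf C$, and horn (iv). It enters $\mathsf D$ with direction $e(\alpha_3+\vartheta)$. By \eqref{dist} its width is then comparable to a number $v_k\in[(2a)^{-2q},a^{-q}]$ independent of $\vartheta$. Its central ray meets the screen at a point
$$
s(\vartheta)=\frac{100\sin\vartheta+O(1/a)}{\cos(\alpha_3+\vartheta)},
$$
which moves continuously from below $-1$ to above $1$.

\emph{Chamber $\mathsf D$.} Choose integers $m_1$ and $m_0$ with
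$$
g_1'(\theta_*)^{m_1}\asymp k^{-2},\qquad v_k\,a^{m_0}k^2\asymp\eps_k .
$$
Then $m_1=O(\ln k)$ and $m_0\asymp q$. Given $s^\sharp\in W$, we want the central ray to pass $m_0$ times through loop $0$, then $m_1$ times through loop $1$, and to arrive at $s^\sharp$. This happens if $s(\vartheta)$ equals the image of $s^\sharp$ under the corresponding composition of maps $F_{i,\theta}$. That image is continuous in $\vartheta$ and lies in $[-1,1]$ by \eqref{F}. So a suitable $\vartheta$ exists by the intermediate value theorem.

The final angle is $\theta^\sharp=g_1^{m_1}g_0^{m_0}(\alpha_3+\vartheta)$. The interval $g_0(\Theta)$ lies strictly to the left of $\theta_*$. Hence \eqref{dist} gives $\theta_*-\theta^\sharp\asymp k^{-2}$ and a final width $\asymp\eps_k$. By \eqref{F} the whole beam follows its central ray. This proves (a).

\emph{Choice of $s^\sharp$.} In $Z$ the rays are the graphs $\vs=s+h(r,\sin\theta^\sharp)$ given by \eqref{clair} with $f_Z$ in place of $f$. Thus $|E_k|\asymp\eps_k$. We have $|\partial_\sigma h|\le Ck^3$, and $\theta^\sharp$ varies with $\vartheta$ by at most $a^{-m_0}$. Therefore
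$$
E_k\subset\{1\le r\le2,\ |\vs-s^\sharp-h_k(r)|\le C\eps_k\}
$$
with $h_k$ independent of $s^\sharp$. A fixed point belongs to the right side only for a proportion $O(\eps_k)$ of the values $s^\sharp\in W$. Once the $E_l$ with $l<k$ are chosen, averaging over $s^\sharp$ provides a value for which (b) holds.
\end{proof}

\subsection{Plane waves}\label{plane}
Let $\theta$ be near $\alpha_3$. We continue the plane wave with direction $e(\theta)$ from $X_1$ along the loops $b_1,b_2,\dots$ of $\mathsf A$, treating different passages as different sheets. In the chamber, after $j$ loops, set
$$
\phi=y\cdot e(G_j\theta)+c_j(\theta),\qquad\mathcal A=G_j'(\theta)^{1/2}.
$$
The case $j=0$ includes $X_1$. In the $j$th loop, with $\sigma=a^{-1}\sin G_{j-1}\theta$, set
$$
\phi=c_{j-1}+(as_{b_j}+\vs)\sigma+\int_0^r\sqrt{1-\sigma^2/f^2}\,dr,\qquad
\mathcal A=\frac{(\partial_\theta\sigma)^{1/2}}{(f^2-\sigma^2)^{1/4}} .
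$$
These formulae match smoothly if $c_j=c_{j-1}+p_{b_j}\circ G_{j-1}$, where, with $\sigma=a^{-1}\sin\theta$,
$$
p_i(\theta)=s_i\sin\theta+\int_0^{a^{-2}}\sqrt{1-\sigma^2/f^2}\,dr+100\sqrt{1-\sigma^2}.
$$
They satisfy $|\nabla\phi|=1$ and $\operatorname{div}(\mathcal A^2\nabla\phi)=0$. In particular $\partial_\theta\phi$ is constant along rays.

Define $S$, up to a constant, by $S'=-\sum_{j\ge1}(p_{b_j}\circ G_{j-1})'$. Let $S_j$ be the functions $c_j$ obtained from $c_0=S$. By \eqref{dist}, $S_j'=O(D_j)$ in every $C^l$. For this choice, $\partial_\theta\phi$ vanishes on the line $y_1=0$ at $s_j^*=-S_j'/(\sin G_j)'$. These numbers are bounded and satisfy $s^*_{j-1}=F_{b_j,G_{j-1}\theta}(s_j^*)$. The maps $F_{i,\theta}$ are contractions preserving $[-1,1]$, so $|s_j^*|\le1$. Then \eqref{F} gives $|s_j^*-s_{b_{j+1}}|\le3/a$.

Define $Q_k$ by $Q_k(\alpha_3)=0$ and
\begin{equation}\label{Q}
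D_kQ_k'=-S_k'-s_3(\sin G_k)'=(s_k^*-s_3)(\sin G_k)'.
\end{equation}
The functions $Q_k$ are bounded in every $C^l$. Since $b_{k+1}\ne3$, we have $Q_k'\asymp1$.

\subsection{The source}\label{source}
Consider the lines $y\cdot e'(\theta)+S'(\theta)=0$. The line with $\theta=\alpha_3$ crosses $X_1$, and the family is a foliation near all of its points but one. Choose a segment $[x,y_0]$ of this line in the interior of $X_1$, avoiding that point and directed along $e(\alpha_3)$. Near the segment let $\theta(y)$ label the line through $y$, and put
$$
\psi(y)=y\cdot e(\theta(y))+S(\theta(y)),\qquad\text{so that}\quad\nabla\psi=e(\theta(y)).
$$
Normalize $S$ by $\psi(y_0)=0$. Construct $\tilde\psi$ in the same way from the function equal to $S$ for $\theta\le\alpha_3$ and to $S+e^{-1/(\theta-\alpha_3)}$ for $\theta>\alpha_3$. Then $\tilde\psi=\psi$ where $\theta(y)\le\alpha_3$. Where $\theta(y)>\alpha_3$ we have $\nabla\tilde\psi\ne\nabla\psi$, because the two lines with direction $e(\theta(y))$ are distinct.

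Pass to the product $\Sigma\times\R^{n-2}$, with extra variable $y'$, and identify $\Sigma$ with $\{y'=0\}$. Near the segment put
$$
\ell=(1-\chi)\,|y-x|+\chi\cdot(\tilde\psi+|y_0-x|),
$$
where $\chi$ passes from $0$ to $1$ along the middle third. The two interpolated functions agree to first order on the segment, so $|\nabla\ell|=1$ there. Multiply the metric by $1+\chi_1(|\nabla\ell|^2-1)$, where $\chi_1$ equals $1$ near the segment and is supported in a thin tube around it. The new metric is still Euclidean near $x$ and $y_0$, and in it $\ell$ has unit gradient near $(x,y_0]$.

Redefine $\psi$ and $\theta(y)$ by continuing them backwards from a neighbourhood of $y_0$ along the new geodesics, with $|\nabla\psi|=1$ and $\theta$ constant on rays. Since $\psi$ and $\ell$ have the same gradient and Hessian at $y_0$, no caustic occurs near any compact part of $(x,y_0]$. By uniqueness of geodesics,
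\begin{equation}\label{edge}
\psi-\ell=\text{const}\ \text{ where }\theta\le\alpha_3,\qquad\nabla\psi\ne\nabla\ell\ \text{ where }\theta>\alpha_3 .
\end{equation}

All rays that we use cross the glued segments within their middle three quarters and are stopped at $r=2$ in $Z$. So they stay in the interior of a compact set $\Sigma_0\subset\Sigma$, at a positive distance from its boundary. Embed $\Sigma\times\R^{n-2}$ in a coordinate ball of $M$. By a partition of unity, choose a metric on $M$ that agrees with ours on $\Sigma_0\times\{|y'|\le1\}$. This completes the construction.

\section{Proofs of the lower bounds}\label{lower}
\subsection{Auxiliary functions}
Take $\rho$ as in \S\ref{red}, with $\delta$ so small that the ball of radius $3\delta$ about $x$ is Euclidean. Put
$$
f_\la=\la^{\frac{1-n}2}\rho(\la-P)\delta_x,\qquad H=\frac{\Delta-\la^2}{2\la}=P-\la+\frac{(P-\la)^2}{2\la}.
$$
The local Weyl law gives
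\begin{equation}\label{f}
\|f_\la\|\le C,\qquad\|e^{-itH}f_\la-e^{it(\la-P)}f_\la\|\le C|t|/\la .
\end{equation}
If $|\nabla\phi|=1$, then
\begin{equation}\label{wkb}
(\partial_t+iH)(e^{i\la\phi}B)=e^{i\la\phi}\Big(\partial_tB+\nabla\phi\cdot\nabla B-\frac{\Delta\phi}2B+\frac i{2\la}\Delta B\Big).
\end{equation}
Functions defined on several sheets are transferred to $M$ by summing over the sheets. This operation commutes with $\Delta$.

Let $R$ be a large constant, $\La_k=R/D_k$, and $\la\in[\La_k,2\La_k]$. Note that $Ra^k\le\La_k\le R(2a)^k$. Until $R$ is fixed, $C$ and $c$ do not depend on it, and $o(1)$ refers to $k\to\infty$ with $R$ fixed, uniformly in $\la$. We construct an approximate solution $u(t)$ of $(\partial_t+iH)u=0$ that ends in beam $k$ and is correlated with $f_\la$.

\subsection{Propagation in chamber $\mathsf A$}
In \S\ref{plane} take $c_j=S_j+D_kQ_k$ for $0\le j\le k$. Let $\gamma_k$ be the ray $\partial_\theta\phi(\cdot,\alpha_3)=0$, parametrized by $\phi(\cdot,\alpha_3)$. It starts within $O(D_k)$ of $y_0$. By \eqref{Q} and \eqref{F}, it follows the loops $b_1,\dots,b_k$ and reaches the centre of window $3$ at a time $t_k\le Ck$.

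Let $z$ be the signed distance to $\gamma_k$. Choose small constants $r_1\ll r_0$, independent of $k$ and $R$. Let $\chi_0$ be supported in $(-r_0,r_0)$ and equal to $1$ on $[-r_0/2,r_0/2]$. Let $\zeta\ge0$ be supported in $(-r_1,r_1)$ and equal to $1$ near $0$. For $0\le t\le t_k$ put
$$
u(t)=\la^{1/2}\chi_0(z)\,\zeta(|y'|)\int e^{i\la\phi}\mathcal A\,\zeta(\phi-t)\,\zeta(\theta-\alpha_3)\,d\theta .
$$
It is supported within $Cr_0$ of $\gamma_k(t)$, away from the modifications made in $X_1$ and $X_2$.

Suppose that $\gamma_k$ has completed $j$ loops at time $t$. By \eqref{dist} and the bounds on $S_j'$ and $Q_k$, the functions $D_j^{-1}\partial_\theta\phi$ and $D_j^{-1/2}\mathcal A$ are bounded in every $C^l$ in $(y,\theta)$, uniformly in $j$ and $k$. The formulae for $\phi$ give $|\nabla\partial_\theta\phi|\ge cD_j$. Since $\partial_\theta\phi(\cdot,\alpha_3)$ vanishes on $\gamma_k$, on the support of $\chi_0'$ we have
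$$
D_j^{-1}|\partial_\theta\phi|\ge c|z|-C|\theta-\alpha_3|\ge cr_0/4 .
$$
Only two terms survive in \eqref{wkb}. The last one contributes $O(\la^{-1/2})$. The other contains $\nabla\phi\cdot\nabla\chi_0$, and repeated integration by parts in $\theta$ bounds it by $C(\la D_j)^{-2}\le CR^{-2}a^{-2(k-j)}$. Each passage takes a bounded time, so Duhamel's formula gives
\begin{equation}\label{stage1}
\|u(t_k)-e^{-it_kH}u(0)\|\le CR^{-2}+o(1).
\end{equation}

\subsection{Correlation with the source}
Let $y_1$ be the point of $[x,y_0]$ at distance $\delta/2$ from $x$, and let $t_*=|y_0-y_1|$.

\begin{lemma}\label{overlap}
$|\langle e^{it_*H}u(0),f_\la\rangle|\ge cR^{-1}-CR^{-2}-o(1)$.
\end{lemma}

\begin{proof}
Put $\mu=\la D_k\in[R,2R]$. At $t=0$ we treat $e^{i\mu Q_k(\theta)}$ as part of the amplitude. The remaining phase $y\cdot e(\theta)+S(\theta)$ has the nondegenerate critical point $\theta(y)$. By stationary phase, up to a constant unimodular factor,
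$$
u(0)=e^{i\la\psi+i\mu Q_k(\theta(y))}B_0(y)+o(1).
$$
Here $B_0\ge0$ is smooth, independent of $k,\la,R$, positive at $y_0$, and supported within $Cr_1$ of $y_0$. Solve the transport equation in \eqref{wkb} backwards with the phase $\psi$. This gives the same formula in $L^2$ for $e^{it_*H}u(0)$, with an amplitude $B_1$ having the same properties at $y_1$.

Near $y_1$ we have $\ell=|y-x|$ and $\hat\rho(\ell)=1$. Finite propagation speed and the asymptotics of $\partial_\la\mathcal N$ give there
$$
f_\la=2(2\pi)^{-\frac{n+1}2}\,\ell^{\frac{1-n}2}\cos\big(\la\ell-\tfrac{(n-1)\pi}4\big)+O(\la^{-1}).
$$
The scalar product thus involves the phases $\psi+\ell$ and $\psi-\ell$. The first has no critical points. By \eqref{edge}, the second has none where $\theta>\alpha_3$. These parts are $o(1)$ by the Riemann--Lebesgue lemma, uniformly, since the functions $e^{i\mu Q_k}$ form a precompact family in $C^0$. Where $\theta\le\alpha_3$ the phase $\psi-\ell$ is constant. Integrating over the level sets of $\theta$, we find that the modulus of the scalar product is
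$$
\Big|\int_{-\infty}^{\alpha_3}e^{i\mu Q_k(\theta)}B_2(\theta)\,d\theta\Big|+o(1),
$$
with a fixed $B_2\in C_0^\infty$ such that $B_2(\alpha_3)>0$. After two integrations by parts, the integral equals $B_2(\alpha_3)/(i\mu Q_k'(\alpha_3))+O(\mu^{-2})$.
\end{proof}

\subsection{Propagation along beam $k$}
Near the centre of window $3$ the metric is flat, and $\tau=\phi(\cdot,\alpha_3)$, $z$, $y'$ are Cartesian coordinates. Since $\la D_k\le2R$,
$$
u(t_k)=e^{i\la\tau}B(\tau-t_k,z,y'),\qquad\|B\|_{C^2}\le C_R .
$$
If $r_0$ is small, $B$ is supported in the ball of radius $1/(2a)$, so its support lies in beam $k$. Extend $\tau$ as arclength, and $z$ as a constant, along the rays of this beam. The metric becomes $d\tau^2+J^2dz^2+|dy'|^2$, where $J$ is the factor by which the width has changed. For $t\ge t_k$ put
$$
u(t)=e^{i\la\tau}J^{-1/2}B(\tau-t,z,y').
$$
Only the last term of \eqref{wkb} survives.

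The beam reaches $Z$ within a further time $O(k^{2/3})$. Until then $J\ge e^{-Ck^{2/3}}$ by Lemma \ref{steer}(a). By Gronwall's inequality, the derivatives of $J$ and of the coordinate map up to order two are at most $e^{Ck^{2/3}}$. In $Z$ the rays are rotations of one another, with time shifts linear in $z$, and $J=J_0(f_Z^2-\sin^2\theta^\sharp)^{1/2}$ with a constant $J_0\asymp\eps_k$. So the same bounds persist there.

In particular, the support of $u(t)$ splits into $e^{O(k^{2/3})}$ pieces on which the coordinate map is injective. Hence $\|(\partial_t+iH)u\|\le C_R\la^{-1}e^{Ck^{2/3}}$. The radial speed in $Z$ is at least $c/k$, so $r=2$ is reached at a time $O(k)$. Up to that time,
\begin{equation}\label{stage2}
\|u(t)-e^{-i(t-t_k)H}u(t_k)\|=o(1).
\end{equation}

For $1\le r\le2$ the radial speed is $\asymp1/k$ and $J\asymp\eps_k/k$. So there are at least $ck$ integers $m\le Ck$ for which the sets
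$$
E_{k,m}=\{|\tau-m|\le1/3,\ |z|\le1/(2a),\ |y'|\le1\}
$$
lie in $E_k\times\{|y'|\le1\}$. They are disjoint, because the rays are distinct translates of one graph over the $r$-axis. Moreover $|E_{k,m}|\asymp\eps_k/k$, $\supp u(m)\subset E_{k,m}$, and $|u(m)|\le C_R(k/\eps_k)^{1/2}$.

Put $K_m(\la,\cdot)=e^{i(m+t_*)(\la-P)}f_\la$. Unitarity, \eqref{f}, \eqref{stage1}, \eqref{stage2} and Lemma \ref{overlap} give
$$
|\langle u(m),K_m(\la,\cdot)\rangle|\ge cR^{-1}-CR^{-2}-o(1).
$$
No information about the rest of the wave $f_\la$ is needed here. Fix $R$ so that $cR^{-1}>2CR^{-2}$, and from now on allow constants to depend on it. For large $k$ we obtain
\begin{equation}\label{L1}
\int_{E_{k,m}}|K_m(\la,y)|\,dy\ge c\,(\eps_k/k)^{1/2},\qquad\forall\la\in[\La_k,2\La_k].
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}
Let $C_0=\ln(3a)$. Since \eqref{test} fails, $w$ is monotone and $\mathcal K$ has positive density, $\sum_{k\in\mathcal K}1/(k\,w(C_0k))=\infty$. Choose $0<\eps_k\le1/k$ with
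$$
\sum_{k\in\mathcal K}\eps_k=\infty,\qquad k\,\eps_k\,w(C_0k)\to0 .
$$
Discard the indices with $\eps_k<k^{-2}$, which does not affect divergence, and call the remaining set $\mathcal K'$. Take the metric of Section \ref{metric} for these data.

Let $\bar K_m(y)=\La_k^{-1}\int_{\La_k}^{2\La_k}|K_m(\la,y)|\,d\la$. Then $\|\bar K_m\|\le C$, and $\bar K_m$ also satisfies \eqref{L1}. For small $c'$, the points where $\bar K_m<c'(k/\eps_k)^{1/2}$ account for at most half of that lower bound. By the Cauchy--Schwarz inequality,
\begin{equation}\label{PZ}
\big|\{y\in E_{k,m}:\bar K_m(y)\ge c'(k/\eps_k)^{1/2}\}\big|\ge c\,\eps_k/k .
\end{equation}
Let $E_k'$ be the union of these sets over $m$. Then $|E_k'|\ge c\eps_k$.

With $\rho_m(s)=e^{i(m+t_*)s}\rho(s)$, integration by parts gives
$$
\la^{\frac{n-1}2}K_m(\la,y)=\int\rho_m'(\la-\mu)N_{x,y}(\mu)\,d\mu+O(\la^{-\infty}),
$$
and $|\rho_m'(s)|\le C_lk\langle s\rangle^{-l}$ for every $l$. Put $T_k=3\La_k$. The range $\mu>T_k$ contributes $O(\La_k^{-\infty})$, so
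$$
\bar K_m(y)\le\frac{Ck}{T_k}\int_0^{T_k}|\tilde N_{x,y}(\mu)|\,d\mu+o(1).
$$
For large $k$ we have $\ln T_k\le C_0k$. Thus, for $y\in E_k'$,
$$
\frac1{T_k\sqrt{w(\ln T_k)}}\int_0^{T_k}|\tilde N_{x,y}(\mu)|\,d\mu\ge\frac c{\sqrt{k\,\eps_k\,w(C_0k)}}\longrightarrow\infty .
$$

It remains to show that a set of positive measure lies in infinitely many $E_k'$. The Kochen--Stone lemma \cite{KS} states that, on a finite measure space, $\sum|E_k'|=\infty$ implies
$$
|\limsup_kE_k'|\ge\limsup_{j\to\infty}\frac{\big(\sum_{k\le j}|E_k'|\big)^2}{\sum_{k,l\le j}|E_k'\cap E_l'|}.
$$
Put $\Sigma_j=\sum_{k\le j}\eps_k$, which tends to infinity. For large $j$ the numerator is at least $c\Sigma_j^2$. By Lemma \ref{steer}(b) the denominator is at most $C(\Sigma_j+\Sigma_j^2)$. Hence $|\limsup_kE_k'|>0$. \qed

\end{document}
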